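# Testing bosonic and fermionic Gaussian states with the optimal number of copies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Whether a pure state is Gaussian can be tested with $O(\varepsilon^{-2}\log(1/\delta))$ copies, for any number of modes. We determine the optimal number of copies up to a factor $1+o(1)$ as $\delta\to0$, uniformly in the distance $\varepsilon$, for both fermions and bosons. For small $\varepsilon$ and every $\delta$, testing Gaussianity costs at most four more copies than certifying a single known state. At fixed $\varepsilon$, this overhead stays bounded as $\delta\to0$ exactly when $\varepsilon^2<1/3$ for fermions and $\varepsilon^2<1/7$ for bosons. The proofs combine a recursion in the number of copies with an expansion around the closest Gaussian state that is uniform in the number of modes.

## 1 Introduction

Gaussian states are the basic tractable states of quantum optics and many-body physics, and one would like to recognize them from few copies. Briët, Castro-Silva, Walter and Witteveen [1], and independently the authors of [2–4], showed that $O(\varepsilon^{-2}\log(1/\delta))$ copies suffice. This order is optimal when $\varepsilon$ is bounded away from one. It leaves open the actual cost of the problem, and in particular what one pays for not knowing which Gaussian state to compare with.

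We treat three families $\mathcal G$ of pure states:

- **(F)** fermionic Gaussian states;
- **(B0)** mean-zero bosonic Gaussian states;
- **(B)** all bosonic Gaussian states.

Write $f(\psi)=\sup_{g\in\mathcal G}|\langle g|\psi\rangle|^2$ for the Gaussian fidelity. For $\varepsilon,\delta\in(0,1)$, let $n^*(\varepsilon,\delta)$ be the least $n$ with the following property. For every number of modes, some measurement on $n$ copies always accepts Gaussian states, and accepts each $\psi$ with $f(\psi)\le 1-\varepsilon^2$ with probability at most $\delta$.

The natural benchmark is the same task with $\mathcal G$ replaced by one known state. Its cost is
$$n_0=\left\lceil\frac{\log(1/\delta)}{\log(1/f)}\right\rceil,\qquad f=1-\varepsilon^2 .$$

**Theorem 1.1 (Optimal sample complexity of Gaussianity testing).** *The following hold for each of the three families.*

1. *As $\delta\to0$, uniformly in $\varepsilon\in(0,1)$,*
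$$n^*=(1+o(1))\,\frac{\log(1/\delta)}{\log\min\{1/f,\ \log(1/\delta)\}}.$$
2. *There is an absolute constant $\varepsilon_0>0$ such that $n_0\le n^*\le n_0+4$ for all $\varepsilon\le\varepsilon_0$ and all $\delta$.*
3. *Let $\varepsilon_c^2=1/3$ for fermions and $\varepsilon_c^2=1/7$ for bosons. Fix $\varepsilon$ and let $\delta\to0$. Then $n^*-n_0$ is $O(1)$ if $\varepsilon<\varepsilon_c$, and $\Theta(\log\log(1/\delta))$ if $\varepsilon\ge\varepsilon_c$. For bosons and $\varepsilon<\varepsilon_c$,*
$$n^*=\left\lceil\frac{\log\frac1\delta+\frac12\log\frac{1-\varepsilon^2}{1-7\varepsilon^2}}{\log(1/f)}+o(1)\right\rceil .$$
4. *For fermions and $\varepsilon^2=1/2$, $n^*$ is the least $n$ with $2^{-n}(n+3)(n+4)(n+5)/60\le\delta$.*

No parity, energy or moment assumption is made. The tests in [1] use about $16\,\varepsilon^{-2}\log(1/\delta)$ copies for (F) and (B0), and $192\,\varepsilon^{-2}\log(1/\delta)$ for (B). Part 1 improves on this order by an unbounded factor as $\varepsilon\to1$, down to $\log(1/\delta)/\log\log(1/\delta)$. For fermions with $\varepsilon^2=1/2$ and $\delta=10^{-6}$, part 4 gives exactly 30 copies. Repeating the two-copy test takes 208, even with its exact soundness error $7/8$.

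The optimal test projects onto the span of the vectors $g^{\otimes n}$, $g\in\mathcal G$. Let $p_n(\psi)$ be its acceptance probability. Our main tool is the following bound, valid at every fidelity.

**Theorem 1.2 (Soundness of the $n$-copy test).** *For every pure state $\psi$ and every $n\ge1$,*
$$f(\psi)^n\le p_n(\psi)\le\prod_{k=1}^{n-1}\bigl(1-\kappa_k(1-f(\psi))\bigr),$$
*where $\kappa_k=\frac{k}{k+3}$ for (F) and (B0), and $\kappa_k=\frac{k(k-1)}{(k+1)^2}$ for (B). For fermions, one state attains the upper bound for all $n$.*

In particular, the two-copy tests reject with probability at least $\varepsilon^2/4$, improving the bound $\varepsilon^2/8$ of [1, 4]. The three-copy test for (B) rejects with probability at least $2\varepsilon^2/9$.

The optimal test is a joint measurement, and we do not study its circuit complexity. For fixed $\varepsilon$, running it on blocks of $k$ copies increases the leading constant by only a factor $1+O(\log k/k)$, by Corollary 4.2.

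### 1.1 Techniques

We follow the ratios $p_{k+1}/p_k$ as the number of copies grows. Exchanging two copies relates consecutive ratios through a spherical function of the orthogonal group. The loss at step $k$ is $O(k^{-2})$, so the losses are summable. We can therefore pass to $k\to\infty$, where the acceptance probability is governed by $f(\psi)$. This proves Theorem 1.2, which determines the optimal error up to a polynomial factor in $n$.

To control that factor, we move the closest Gaussian state to the vacuum $\Omega$ and expand $(\Omega+\chi)^{\otimes n}$ in powers of $\chi$. For a fixed number of modes, Laplace's method gives a determinant. The work lies in making this uniform in the number of modes. The determinant diverges when the distance reaches the radius of curvature of $\mathcal G$, which explains the values $1/3$ and $1/7$.

### 1.2 Prior work

The fermionic two-copy test goes back to Bravyi [5], and the bosonic rotation tests were studied by Girardi et al. [6]. Mode-independent soundness was proved in [1–3] by gradient flows, and for fermions in [4] by a deformation argument.

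The closest precedent for our many-copy analysis is Yaghubi Rad et al. [3]. They expand the many-copy tests around a closest Gaussian state to obtain tolerant testers at small distances. Section 6 starts from the same expansion, but controls it for all $n$ and up to the critical distance. For product states, the exact two-copy soundness curve is in [7], and many-copy tolerant tests are in [8].

The paper [1] uses the spectral gap of the Kac walk in dimension three. The eigenvalue $3/(n^2-1)$ and the telescoping product in Section 4 also come from that subject. They drive the induction on dimension by Carlen, Carvalho and Loss [9], and we apply them to the acceptance probabilities of a fixed state.

## 2 Preliminaries

We write $\Omega$ for the vacuum on $m$ modes and $N$ for the total particle number. Fock vectors are multiplied as polynomials in the creation operators. The letters $c,C$ denote positive constants independent of $m$, unless $m$ is explicitly fixed. We put $\beta=2$ for fermions and $\beta=6$ for bosons.

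**The optimal test.** An accepting operator with perfect completeness fixes every $g^{\otimes n}$. It therefore dominates the projection onto their closed span. Hence $n^*$ is the least $n$ with $s_n(1-\varepsilon^2)\le\delta$, where
$$s_n(f)=\sup_m\ \sup\{p_n(\psi):f(\psi)\le f\}.$$
The sequence $s_n(f)$ is nonincreasing in $n$, and $p_n(\psi)\ge f(\psi)^n$.

**Parity.** Let $\mathcal H$ be the even subspace of Fock space for (F) and (B0), and the whole Fock space for (B). From now on $\mathcal G$ consists of the Gaussian states in $\mathcal H$, and $P_n$ projects onto the closed span of their $n$-th tensor powers.

Write a general state as $\psi_++\psi_-$, with $\psi_+\in\mathcal H$ and $\psi_-\perp\mathcal H$. For (B0), the odd part contributes to neither $f$ nor $p_n$. For (F), the unitary $c_1=a_1+a_1^\dagger$ exchanges even and odd Gaussian states, so
$$p_n(\psi)=\|P_n\psi_+^{\otimes n}\|^2+\|P_n(c_1\psi_-)^{\otimes n}\|^2. \tag{2.1}$$
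Gaussian unitaries act transitively on $\mathcal G$ and preserve $f$ and $p_n$. The definition also gives
$$P_{k+l}\le P_k\otimes P_l. \tag{2.2}$$

**Coordinates.** Let $T$ be the two-particle sector for (F) and (B0), and the sum of the one- and two-particle sectors for (B). The Gaussian states not orthogonal to $\Omega$ are dense in $\mathcal G$. They are proportional to $e^z$ with $z\in T$, and every sufficiently small $z$ occurs. After a passive change of modes,
$$z=\sum_i\lambda_i\,a_{2i-1}^\dagger a_{2i}^\dagger\Omega\quad\text{or}\quad z=\sum_i\bigl(v_ia_i^\dagger+\tfrac12t_i(a_i^\dagger)^2\bigr)\Omega,$$
for fermions and bosons respectively. Here $\lambda_i\ge0$ and $0\le t_i<1$, with $v_i=0$ for (B0). The squared norm of $e^z$ is $\prod_i(1+\lambda_i^2)$ for fermions. For bosons it is $\prod_ie^{\xi_i}$, where
$$\xi_i=-\tfrac12\log(1-t_i^2)+\frac{|v_i|^2+t_i\operatorname{Re}v_i^2}{1-t_i^2}. \tag{2.3}$$
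By (2.3), bosonic Gaussian states tend weakly to zero when $z$ leaves every compact subset of its domain. So a closest Gaussian state exists whenever $f(\psi)>0$.

**Symmetries.** Identify $n$ copies with the Fock space over $\mathbb C^m\otimes\mathbb C^n$. An orthogonal matrix $R\in\mathrm O(n)$ acts by second quantization $\Gamma(R)$. Permutation matrices permute the factors of $\mathcal H^{\otimes n}$.

Let $O_n=\mathrm O(n)$ for (F) and (B0). For (B), let $O_n\cong\mathrm O(n-1)$ be the stabilizer of the all-ones vector. Then
$$P_n=\mathbb E_{R\in O_n}\Gamma(R). \tag{2.4}$$
Indeed, the first fundamental theorem of invariant theory [10] says that the $\mathrm O(n)$-invariants are generated by the quadratic ones, for both statistics. They are therefore spanned by the Taylor coefficients of $(e^z)^{\otimes n}$, with $z$ a two-particle vector. For (B), apply this to the $n-1$ relative copies, and note that displacements span the Fock space of the collective copy.

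We also use the resolution of the identity for coherent states [11]; see [12] for its use in Gaussian tomography. For fixed $m$ and all $n\ge n_1(m)$,
$$P_n=\gamma_n\int_{\mathcal G}|g\rangle\langle g|^{\otimes n}\,dg,\qquad \gamma_n^{-1}=\int_{\mathcal G}|\langle\Omega|g\rangle|^{2n}\,dg<\infty, \tag{2.5}$$
where $dg$ is the invariant measure. For bosons, $dg$ has density a fixed negative power of $\prod_i(1-t_i^2)$, so finiteness follows from (2.3).

## 3 Soundness of many-copy tests from a recursion

We first identify the exponential decay rate for a fixed state.

**Lemma 3.1.** *For every unit vector $\psi\in\mathcal H$, $\limsup_np_n(\psi)^{1/n}\le f(\psi)$.*

*Proof.* By (2.5),
$$p_n(\psi)=\gamma_n\int|\langle g|\psi\rangle|^{2n}dg\le\frac{\gamma_n}{\gamma_{n_1}}\,f(\psi)^{n-n_1}.$$
Restricting the integral for $\gamma_n^{-1}$ to small neighborhoods of $\Omega$ shows that $\limsup\gamma_n^{1/n}\le1$. ∎

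The speed of convergence here depends on $m$. The next theorem removes this dependence. Let $\tau$ exchange the last two of $n$ copies, and put $Q_n=P_{n-1}\otimes I$.

**Theorem 3.2.** *Suppose that numbers $\alpha_n\in[0,1]$ satisfy, on $\mathcal H^{\otimes n}$ and for all $n\ge3$,*
$$Q_n\tau Q_n\le P_n+\alpha_n(Q_n-P_n). \tag{3.1}$$
*Then for every unit vector $\psi\in\mathcal H$ and every $k\ge1$,*
$$1-\frac{p_{k+1}(\psi)}{p_k(\psi)}\ge(1-f(\psi))\prod_{n\ge k+2}(1-\alpha_n).$$

*Proof.* Gaussian states span $\mathcal H$, so $p_1=1$ and every $p_k$ is positive. Put $r_k=p_{k+1}/p_k\le1$ and $x=P_{n-1}\psi^{\otimes(n-1)}$. By (3.1),
$$\|(I\otimes\langle\psi|)x\|^2=\langle x\otimes\psi|\tau|x\otimes\psi\rangle\le p_n+\alpha_n(p_{n-1}-p_n).$$
The vector $(I\otimes\langle\psi|)x$ has inner product $p_{n-1}$ with $P_{n-2}\psi^{\otimes(n-2)}$, by (2.2). By Cauchy–Schwarz, the left side above is at least $p_{n-1}^2/p_{n-2}$. Dividing by $p_{n-1}$ and rearranging gives
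$$1-r_{n-2}\ge(1-\alpha_n)(1-r_{n-1}).$$
Iterate this from $n=k+2$ to $n=M+1$. Lemma 3.1 gives $\liminf_Mr_M\le f(\psi)$, and the claim follows along a suitable subsequence. ∎

## 4 Spherical functions and the exchange of two copies

We use the following standard facts [13]. The irreducible representations of $\mathrm O(D)$ with an $\mathrm O(D-1)$-fixed vector are the spaces of spherical harmonics of degree $\ell\ge0$. The fixed vector is unique up to scale. If $\mathrm O(D-1)$ stabilizes the unit vector $u$, the corresponding normalized matrix coefficient at $R$ is $G_\ell(u\cdot Ru)$. Here $G_0=1$, $G_1(t)=t$, and
$$G_{\ell+1}-tG_\ell=\frac{\ell}{\ell+D-2}\,(tG_\ell-G_{\ell-1}). \tag{4.1}$$

**Proposition 4.1.** *Inequality (3.1) holds with $\alpha_n=3/(n^2-1)$ for (F) and (B0). For (B), it holds with $\alpha_n=(3D+2)/D^3$, where $D=n-1$.*

*Proof.* By (2.4), $Q_n$ is the restriction to $\mathcal H^{\otimes n}$ of the projection onto the $O_{n-1}$-invariants. Also $\tau$ is the action of an element of $O_n$. Decomposing into irreducibles, it suffices to show that $G_\ell(u\cdot\tau u)\le\alpha_n$ for all $\ell\ge1$.

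For (F) and (B0), we have $D=n$ and $u=e_n$, so $t=u\cdot\tau u=0$. By (4.1), the odd values vanish and the even values decrease in modulus. Moreover, $G_2<0$ and $G_4=3/(n^2-1)$. This proves the first claim.

For (B), $u$ is proportional to $e_n-\frac1n(1,\dots,1)$, so $t=-1/D$. The case $D=2$ is trivial because $\alpha_3=1$. For $D\ge3$, (4.1) gives
$$G_1=G_2=-\frac1D,\qquad G_3=\frac{3D+2}{D^3},\qquad G_4=\frac{3D^2-6D-8}{D^4},$$
$$G_5-tG_4=-\frac{4(D+1)(3D-4)}{D^5}.$$
As in Sonin's method for orthogonal polynomials, consider
$$E_\ell=(1-t^2)G_\ell^2+(G_{\ell+1}-tG_\ell)^2.$$
By (4.1), $E_\ell\le(1-t^2)G_\ell^2+(G_{\ell-1}-tG_\ell)^2=E_{\ell-1}$. Thus $G_\ell^2\le E_4/(1-t^2)$ for all $\ell\ge4$. Finally,
$$G_3^2-\frac{E_4}{1-t^2}=\frac{16(D+1)(D-2)(3D^2-8D+6)}{D^8(D-1)}\ge0.$$
So $G_3$ is the largest value. ∎

*Proof of Theorem 1.2.* The products in Theorem 3.2 telescope:
$$\prod_{n\ge k+2}\frac{(n-2)(n+2)}{(n-1)(n+1)}=\frac k{k+3},\qquad \prod_{D\ge k+1}\frac{(D+1)^2(D-2)}{D^3}=\frac{k(k-1)}{(k+1)^2}.$$
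Multiplying the ratios proves the bound for $\psi\in\mathcal H$.

For a general state, a parity component of squared norm $w$ has fidelity at most $f(\psi)/w$ after normalization. Its contribution to $p_n$ is therefore at most
$$w\prod_{k=1}^{n-1}\bigl(w(1-\kappa_k)+\kappa_kf(\psi)\bigr).$$
Bound $w$ by one inside the product, and sum over the components. Equality for fermions is Proposition 4.3 below. ∎

**Corollary 4.2.** *With $y=(1-f)/f$,*
$$s_n(f)\le f^{n-1}n^{3y}\qquad\text{and}\qquad s_n(f)\le\bigl(4e\max\{f,1/n\}\bigr)^n .$$

*Proof.* In all cases $1-\kappa_k\le3/(k+1)$. Hence $s_n(f)\le f^{n-1}\prod_{j=2}^n(1+3y/j)$, which gives the first bound. For the second, use $s_n(f)\le\prod_{j=1}^n(f+3/j)\le(nf+3)^n/n!$. ∎

**Proposition 4.3.** *The fermionic state $\psi=(|0000\rangle+|1111\rangle)/\sqrt2$ has $f(\psi)=1/2$ and*
$$p_n(\psi)=\prod_{k=1}^{n-1}\frac{k+6}{2(k+3)}=\frac{(n+3)(n+4)(n+5)}{60\cdot2^n}.$$

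*Proof.* Label amplitudes by their occupied modes. The even Gaussian states on four modes are the null vectors of the Pfaffian form
$$2(g_\emptyset g_{1234}-g_{12}g_{34}+g_{13}g_{24}-g_{14}g_{23}).$$
In a suitable orthonormal basis of $\mathbb C^8$, this form is $\sum_ix_i^2$. It takes the value one at $\psi$, so $\psi$ is a real unit vector in that basis. A null unit vector has orthogonal real and imaginary parts of equal length. Hence $f(\psi)=1/2$.

Tensor powers of null vectors span the traceless symmetric tensors. The traceless part of $\psi^{\otimes n}$ corresponds to the harmonic polynomial of the form $(\psi\cdot x)^n+|x|^2(\cdots)$. Its value at $x=\psi$ is $p_n(\psi)$. So $p_n(\psi)$ is the reciprocal of the leading coefficient of $G_n$ for $D=8$. By (4.1), consecutive leading coefficients have ratio $(2k+6)/(k+6)$. ∎

## 5 Lower bounds from four-particle states

On $4r$ modes, define
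$$w_r=\frac1{\sqrt r}\sum_{i=1}^ra_{4i-3}^\dagger a_{4i-2}^\dagger a_{4i-1}^\dagger a_{4i}^\dagger\,\Omega .$$

**Proposition 5.1.** *We have $f(w_r)\to0$ as $r\to\infty$. Moreover, $s_n(f)\ge(c/n)^n$ for all $f>0$ and all $n$.*

*Proof.* Fix $n\ge4$ and expand $w_r^{\otimes n}$. The terms in which the $n$ indices are distinct have total weight tending to one. The operator $\Gamma(R)$ conserves each physical mode's occupation summed over the copies. It therefore connects two such terms only if their indices differ by a permutation. By (2.4),
$$\pi_n:=\lim_{r\to\infty}p_n(w_r)=\mathbb E\sum_{\sigma\in S_n}\prod_{a=1}^nR_{a\sigma(a)}^4=n!\ \mathbb E\prod_{a=1}^nR_{aa}^4 .$$

For (F) and (B0), an entry of $R$ is distributed as a coordinate of a random unit vector in $\mathbb R^n$. For (B), it is distributed as $\frac1n+\frac{n-1}nX$, where $X$ is such a coordinate in $\mathbb R^{n-1}$. The usual spherical moments give, in every case,
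$$0\le\mathbb ER_{11}^3\le\frac3{n^2},\qquad \mathbb ER_{11}^4\le\frac3{n^2},\qquad \mathbb E|R_{11}|^5\le\frac C{n^{5/2}}. \tag{5.1}$$
For (B), the first two follow from $n^3\,\mathbb ER_{11}^3=3n-2$ and $n^4\,\mathbb ER_{11}^4\le3n^2-2$. The bounds (5.1) also hold for $n\le3$.

The density of $R_{11}$ is at most $C\sqrt n$, so $\mathbb E\log|R_{11}|\ge\log(c/\sqrt n)$. Jensen's inequality gives
$$\pi_n\ge n!\exp\bigl(4n\,\mathbb E\log|R_{11}|\bigr)\ge(c/n)^n.$$

For the reverse bound, put $Y=(\sum_{a,b}R_{ab}^4)^{1/4}$. The sum over permutations is at most $\prod_a\sum_bR_{ab}^4\le(Y^4/n)^n$. The function $Y$ is 1-Lipschitz in Hilbert–Schmidt norm, and $\mathbb EY^4\le3$. On each component of the orthogonal group, a 1-Lipschitz function exceeds its mean by $t$ with probability at most $2e^{-cnt^2}$ [14, Chapter 5]. Therefore $\mathbb EY^{4n}\le C^n$, and $\pi_n\le(C/n)^n$.

It follows that $\limsup_rf(w_r)\le\pi_n^{1/n}\le C/n$ for every $n\ge4$. Hence $f(w_r)\to0$, and $s_n(f)\ge\pi_n$. Monotonicity in $n$ covers $n<4$. ∎

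**Lemma 5.2.** *For $0<t<1$, $s_n(tf)\ge t^ns_n(f)$. In particular, $s_n(f)\ge f^n$.*

*Proof.* Let $f(\psi)\le f$ and $t'<t$. Add $4r$ modes and set
$$\psi'=\sqrt{t'}\,\psi\otimes\Omega+\sqrt{1-t'}\,\Omega\otimes w_r.$$
Projecting some modes of a Gaussian state onto the vacuum gives a multiple of a Gaussian state. Adding vacuum modes therefore leaves the fidelity unchanged. So
$$\sqrt{f(\psi')}\le\sqrt{t'f}+\sqrt{f(w_r)}\le\sqrt{tf}$$
for large $r$. The accepted subspace contains every $(g\otimes\Omega)^{\otimes n}$, so $p_n(\psi')\ge(t')^np_n(\psi)$. Let $t'\to t$. The last assertion follows from $s_n(1)=1$. ∎

## 6 Expanding around the closest Gaussian state

Call $\chi\in\mathcal H$ *normal* if it is orthogonal to $\Omega$ and $T$. A normal vector has at least three particles.

Given $\psi$ with $f(\psi)>0$, move a closest Gaussian state to $\Omega$, using $c_1$ if necessary. Stationarity of the overlap with $e^z/\|e^z\|$ at $z=0$ gives $\psi\perp T$. With $y=1/f(\psi)-1$, we obtain a normal $\chi$ such that
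$$\frac{p_n(\psi)}{f(\psi)^n}\le\|P_n(\Omega+\chi)^{\otimes n}\|^2+y^n,\qquad \|\chi\|^2\le y. \tag{6.1}$$
The term $y^n$ bounds the odd contribution in (2.1).

### 6.1 The critical distance

The next lemma shows that $\Omega$ remains a closest Gaussian state along normal directions, up to an explicit distance.

**Lemma 6.1.** *The normal component $g_\perp$ of any $g\in\mathcal G$ satisfies $\|g_\perp\|\le\sqrt\beta\,(1-|\langle\Omega|g\rangle|)$. Consequently, if $\chi$ is normal and $\|\chi\|^2\le1/\beta$, the normalization of $\Omega+\chi$ has fidelity exactly $1/(1+\|\chi\|^2)$.*

*Proof.* By density, assume $u=|\langle\Omega|g\rangle|>0$. Let $W$ be the total squared norm of the one- and two-particle parts of $e^z$. Then $\|g_\perp\|^2=1-u^2(1+W)$.

For fermions, $W=\sum_i\lambda_i^2\ge-2\log u$. It remains to show that $1-u^2+2u^2\log u\le2(1-u)^2$. The right side minus the left, divided by $u^2$, is
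$$u^{-2}-4u^{-1}+3-2\log u.$$
This vanishes at $u=1$ and has derivative $-2(1-u)^2/u^3$. It is therefore nonnegative on $(0,1]$.

For bosons, put $\zeta_i=-\frac12\log(1-t_i^2)$. By (2.3), mode $i$ contributes to $W$ the amount
$$|v_i|^2+\tfrac12|v_i^2+t_i|^2\ \ge\ \tfrac12(1-e^{-2\zeta_i})+e^{-2\zeta_i}(\xi_i-\zeta_i)\ \ge\ \tfrac12(1-e^{-2\xi_i}).$$
The last step uses concavity of $1-e^{-2x}$. This function is also subadditive on $[0,\infty)$, and $u^2=e^{-\sum_i\xi_i}$. Hence $W\ge(1-u^4)/2$, and
$$\|g_\perp\|^2\le\tfrac12(1-u^2)^2(2+u^2)\le6(1-u)^2.$$

Finally, $|\langle g|\Omega+\chi\rangle|\le u+\|\chi\|\,\|g_\perp\|\le1$, with equality at $g=\Omega$. ∎

We write $f_c=\beta/(\beta+1)=1-\varepsilon_c^2$ for the corresponding fidelity.

### 6.2 Estimates uniform in the number of modes

Since $P_n$ absorbs permutations,
$$P_n(\Omega+\chi)^{\otimes n}=\sum_{j\ge0}u_{n,j},\qquad u_{n,j}=\binom njP_n\bigl(\chi^{\otimes j}\otimes\Omega^{\otimes(n-j)}\bigr).$$
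We set $u_{n,j}=0$ for $j>n$.

**Lemma 6.2.** *For normal $\chi$, $\|u_{n,1}\|^2\le3\|\chi\|^2$ and $\|u_{n,j}\|\le(10\|\chi\|)^j$. Suppose also that $\|\chi\|\le1$. Deleting the components of $\chi$ with at least five particles then changes $u_{n,j}$ by at most $C_jn^{-1/4}$.*

*Proof.* By (2.4),
$$\|P_q(\chi\otimes\Omega^{\otimes(q-1)})\|^2=\langle\chi|\,\mathbb ER_{11}^N\,|\chi\rangle,\qquad R\in O_q.$$
By (5.1), this is at most $3\|\chi\|^2/q^2$. It is at most $C\|\chi\|^2q^{-5/2}$ if $\chi$ has at least five particles.

For $1\le j\le n$, place the $j$ factors $\chi$ in separate blocks of $q=\lfloor n/j\rfloor\ge n/(2j)$ copies. By (2.2),
$$\|u_{n,j}\|\le\Bigl(\frac{en}j\Bigr)^j\Bigl(\frac{2\sqrt3\,j\|\chi\|}n\Bigr)^j\le(10\|\chi\|)^j.$$
For the last claim, replace the factors one at a time. Use the stronger estimate in the block containing the deleted part. ∎

The quadratic form $z\mapsto\langle z^2|\chi\rangle$ on $T$ has singular values $\sigma_k=\sigma_k(\chi)$. Define numbers $d_j$ by
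$$\sum_{j\ge0}d_jt^j=\prod_k(1-t\sigma_k^2)^{-1/2}.$$

**Lemma 6.3.** *For fixed $i,j$, we have $\langle u_{n,i}|u_{n,j}\rangle\to\delta_{ij}d_j$ as $n\to\infty$. The convergence is uniform in $m$ and in normal $\chi$ with $\|\chi\|\le1$. Moreover, for $t\ge0$ with $t\beta\|\chi\|^2<1$,*
$$\sum_jd_jt^j\le(1-t\beta\|\chi\|^2)^{-3/\beta}. \tag{6.2}$$

*Proof.* First fix $m$ and $\chi$. Put
$$\phi(z)=\langle e^z|\chi\rangle=\tfrac12\langle z^2|\chi\rangle+O(\|z\|^3),$$
and let $\mu_n$ be the probability measure $\gamma_n|\langle\Omega|g\rangle|^{2n}dg$. By (2.5),
$$\langle u_{n,i}|u_{n,j}\rangle=\binom ni\binom nj\int\bar\phi^{\,i}\phi^j\,d\mu_n .$$
Near $z=0$, we have $|\langle\Omega|g\rangle|^2=\exp(-\|z\|^2+O(\|z\|^3))$. Outside any neighborhood of zero, this overlap is bounded away from one. That region contributes exponentially little, because $|\phi|\le|\langle\Omega|g\rangle|^{-1}$ and $\gamma_{n_1}^{-1}$ is finite.

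Laplace's method therefore gives the limit $\mathbb E[\bar h^{\,i}h^j]/(i!\,j!)$. Here $h=\frac12\langle Z^2|\chi\rangle$, and $Z$ is a standard complex Gaussian vector in $T$. By Takagi's factorization, $h$ has the law of $\frac12\sum_k\sigma_kZ_k^2$. The limit vanishes for $i\ne j$. It equals $d_j$ for $i=j$, since
$$\mathbb E\bigl|e^{\sqrt t\,h}\bigr|^2=\prod_k(1-t\sigma_k^2)^{-1/2}$$
for small $t$.

Now we prove uniformity. By Lemma 6.2, we may assume that $\chi$ has at most four particles; this does not change the $\sigma_k$. Put $J=\max\{i,j\}$, and let $M$ be the upper left $J\times J$ corner of $R$. Compressed to states with vacuum in the last $n-J$ copies, $\Gamma(R)$ acts on the $l$-particle sector as $(I_m\otimes M)^{\otimes l}$.

Take the partial trace over the physical mode indices. This writes $\langle u_{n,i}|u_{n,j}\rangle$ as a linear combination, with coefficients bounded independently of $m$, of the sequences
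$$n\longmapsto\binom ni\binom nj\,\mathbb E\bigl[\text{a monomial of degree at most }4J\text{ in the entries of }M\bigr].$$
There are finitely many of these, and they do not depend on $m$. Our sequences thus form a bounded subset of a fixed finite-dimensional space. By the first part, they lie in its subspace of convergent sequences. Expanding in a basis of that subspace gives bounded coefficients, and hence uniform convergence.

Finally, Lemma 6.2 gives $\sum_k\sigma_k^2=2d_1\le6\|\chi\|^2$. Apply Lemma 6.1 to $g\propto e^{sz}$ and let $s\to0$. This gives $\|(z^2)_\perp\|\le\sqrt\beta\|z\|^2$, so $\sigma_k^2\le\beta\|\chi\|^2$ for every $k$. Convexity of $x\mapsto-\log(1-tx)$ now yields (6.2). ∎

It remains to control the terms with large $j$, all the way to the critical distance.

**Lemma 6.4.** *For every $y_1<1/\beta$, there are $C$ and $\rho<1$ such that $\|u_{n,j}\|\le C\rho^j$ for all $m,n,j$ and all normal $\chi$ with $\|\chi\|^2\le y_1$.*

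*Proof.* The vector $u_{n,j}$ is homogeneous of degree $j$ in $\chi$. It therefore suffices to prove, for each $\eta\in(0,1)$, that
$$\|u_{n,j}\|\le C_\eta e^{2\eta j}\qquad\text{whenever }\|\chi\|^2\le1/\beta.$$

Taking $t=i/(i+1)$ in (6.2) gives $d_i\le e(i+1)^{3/2}$. By Lemma 6.3, for each $i$ and all sufficiently large $q$,
$$\|P_q(\chi^{\otimes i}\otimes\Omega^{\otimes(q-i)})\|\le6(i+1)\,i!/q^i.$$
By Stirling's formula, we can therefore fix $i$, and then $q_0\ge\max\{i,1/\eta\}$, so that
$$\|P_q(\chi^{\otimes i}\otimes\Omega^{\otimes(q-i)})\|\le\Bigl(\frac{e^\eta i}{eq}\Bigr)^i\qquad(q\ge q_0). \tag{6.3}$$
Both choices depend only on $\eta$.

Suppose first that $1\le j\le n/(2q_0)$. Write $j=ai+b$ with $0\le b<i$, and form $a+1$ blocks of $q=\lfloor n/(a+1)\rfloor\ge q_0$ copies. Put $i$ factors $\chi$ in each of the first $a$ blocks, and $b$ factors in the last. By Lemma 6.2, the last block contributes at most $(10i/q)^b$. Equations (2.2) and (6.3) give
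$$\|u_{n,j}\|\le\Bigl(\frac{en}j\Bigr)^j(10e)^i\Bigl(\frac{e^\eta i}{eq}\Bigr)^j.$$
Since $n\le(a+1)(q+1)$, we have $ni/(jq)\le(1+i/j)(1+1/q_0)$. The right side is thus at most $(10e^2)^ie^{2\eta j}$.

Now suppose that $j>n/(2q_0)$. Lemma 6.1 and Corollary 4.2 show that, for every real $\theta$,
$$\|P_n(\Omega+e^{\mathrm i\theta}\chi)^{\otimes n}\|^2\le\tfrac32n^{3/2}.$$
The vector $u_{n,j}$ is the $j$-th Fourier coefficient in $\theta$. Hence $\|u_{n,j}\|\le2n\le4q_0j\le C_\eta e^{2\eta j}$. ∎

### 6.3 The optimal soundness error

For $0\le y<1/\beta$, define
$$B(y)=\sup\Bigl\{\prod_k(1-\sigma_k(\chi)^2)^{-1/2}:\ m\ge4,\ \chi\text{ normal},\ \|\chi\|^2=y\Bigr\}.$$

**Theorem 6.5.** *Let $0<f<1$ and $y=(1-f)/f$. If $f>f_c$, then*
$$\lim_{n\to\infty}\frac{s_n(f)}{f^n}=B(y),\qquad (1-\beta y)^{-1/2}\le B(y)\le(1-\beta y)^{-3/\beta}.$$
*In particular, $B(y)=(1-6y)^{-1/2}$ for bosons. If $f\le f_c$, then*
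$$c\,n^{1/4}\le\frac{s_n(f)}{f^n}\le\frac{n^{3y}}f .$$

*Proof.* Consider the two-particle unit vectors
$$A=\frac{(a_1^\dagger)^2}{\sqrt2}\,\Omega\quad\text{(bosons)},\qquad A=\frac1{\sqrt r}\sum_{i=1}^ra_{2i-1}^\dagger a_{2i}^\dagger\,\Omega\quad\text{(fermions)}.$$
Then $\|A^2\|^2$ equals $6$ and $2(1-1/r)$, respectively. Taking $\chi\propto A^2$, and $r\to\infty$ for fermions, proves the lower bound on $B$. The upper bound is (6.2). The function $\log B$ is a finite supremum of nondecreasing convex functions. So $B$ is nondecreasing, and continuous on $(0,1/\beta)$.

*The case $f>f_c$.* Lemmas 6.3 and 6.4 give
$$\|P_n(\Omega+\chi)^{\otimes n}\|^2\longrightarrow\prod_k(1-\sigma_k^2)^{-1/2}, \tag{6.4}$$
uniformly in $m$ and in $\|\chi\|^2\le y_1$, for each $y_1<1/\beta$. By Lemma 6.1, every normal $\chi$ with $\|\chi\|^2=y$ gives a state of fidelity $f$. Hence $\liminf_ns_n(f)/f^n\ge B(y)$.

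For the converse, choose $f_1\in(f_c,f)$ and put $y_1=1/f_1-1$. States of fidelity at most $f_1$ have $p_n=o(f^n)$ uniformly, by Corollary 4.2. For fidelities in $[f_1,f]$, (6.1) and (6.4) give $p_n\le(B(y_1)+o(1))f^n$ uniformly. Letting $f_1\to f$ proves the limit.

*The case $f\le f_c$.* The upper bound is Corollary 4.2. By Lemma 5.2, it suffices to prove the lower bound at $f=f_c$. Take $\chi=\beta^{-1/2}A^2/\|A^2\|$, which gives fidelity $f_c$ by Lemma 6.1.

Let $A_{(a)}$ denote $A$ in copy $a$, and put $x_k=(\sum_{a=1}^nA_{(a)})^k$. These vectors are orthogonal and lie in the range of $P_n$. Their norms can be read off from $\|e^{tA}\|^{2n}=\sum_kt^{2k}\|x_k\|^2/k!^2$. This function equals $(1-2t^2)^{-n/2}$ for bosons and $(1+t^2/r)^{rn}$ for fermions. In both cases,
$$\|x_k\|^2\le k!\,(n+2k)^k.$$
Also,
$$\langle x_{2j}|(\Omega+\chi)^{\otimes n}\rangle=(2j)!\binom nj\Bigl(\frac{\langle A^2|\chi\rangle}2\Bigr)^j.$$
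Here $\langle A^2|\chi\rangle=1$ for bosons, and it tends to one as $r\to\infty$ for fermions. Bessel's inequality gives
$$\frac{s_n(f_c)}{f_c^n}\ge\sum_{0\le j\le\sqrt n/2}\binom{2j}j4^{-j}\Bigl(\frac{n-j}{n+4j}\Bigr)^{2j}\ge c\,n^{1/4}.$$
The last step uses that the final factor is bounded below in this range, and that $\binom{2j}j4^{-j}\ge c/\sqrt{j+1}$. ∎

## 7 Testing Gaussianity with the optimal number of copies

*Proof of Theorem 1.1.* Lemma 5.2 gives $n^*\ge n_0$ throughout.

**Part 1.** Put $L=\log(1/\delta)$ and $\Lambda=\min\{1/f,L\}$. Fix $\eta\in(0,1/4)$ and a large constant $K$, and take $\delta$ small enough that $L\ge K$.

Suppose $1/f\le K$. Then $y\le K\log(1/f)$, so Corollary 4.2 gives $s_n(f)\le f^{\,n-1-3K\log n}$. Therefore $n^*\le n_0+O_K(\log n_0)$. Since $n_0\ge L/\log K\to\infty$, the claim holds uniformly in this range.

Suppose $1/f>K$. Corollary 4.2, Proposition 5.1 and Lemma 5.2 give
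$$-\log s_n(f)=n\bigl(\log\min\{1/f,n\}+O(1)\bigr).$$
For $n$ within a factor two of $L/\log\Lambda$, we have $\Lambda/(2\log\Lambda)\le\min\{1/f,n\}\le\Lambda$. Hence
$$-\log s_n(f)=n\bigl(\log\Lambda+O(\log\log\Lambda)\bigr).$$
If $K$ is large in terms of $\eta$, it follows that $n^*$ lies within a factor $1\pm\eta$ of $L/\log\Lambda$, up to rounding. Rounding is negligible because $L/\log\Lambda\ge L/\log L\to\infty$.

**Part 2.** Take $n=n_0+4$ and a state with $f(\psi)\le f$. Put $y=1/f(\psi)-1$. In (6.1), the term $u_{n,0}$ is the vacuum and is orthogonal to all later terms. By Lemma 6.2, there is an absolute $y_0>0$ such that, whenever $y\le y_0$,
$$\frac{p_n(\psi)}{f(\psi)^n}\le1+\Bigl(\sqrt{3y}+\sum_{j\ge2}(10\sqrt y)^j\Bigr)^2+y^2\le1+4y\le f(\psi)^{-4}.$$
Thus $p_n(\psi)\le f^{n_0}\le\delta$ in this case.

For the remaining states, set $\varepsilon_0^2=\frac29\,y_0/(1+y_0)$. Since $\kappa_k\ge2/9$ for $k\ge2$, Theorem 1.2 gives
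$$p_n(\psi)\le(1-\varepsilon_0^2)^{n-2}\le f^{n_0}\le\delta.$$

**Part 3.** Let $y=(1-f)/f$. If $\varepsilon<\varepsilon_c$, Theorem 6.5 gives $s_n(f)=(B(y)+o(1))f^n$. Hence
$$n^*=\left\lceil\frac{\log(1/\delta)+\log B(y)}{\log(1/f)}+o(1)\right\rceil.$$
For bosons, $B(y)^2=(1-\varepsilon^2)/(1-7\varepsilon^2)$, which gives the stated formula. If $\varepsilon\ge\varepsilon_c$, the two polynomial bounds in Theorem 6.5 give $n^*-n_0=\Theta(\log n_0)=\Theta(\log\log(1/\delta))$.

**Part 4.** Theorem 1.2 and Proposition 4.3 give $s_n(1/2)=2^{-n}(n+3)(n+4)(n+5)/60$. ∎
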